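# A short proof of the dispersive estimate for the bi-Schrödinger operator on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soffer, Wu and Yao proved that $H=\partial_x^4+V$ on $\mathbb R$ satisfies the free dispersive estimates if it has no positive eigenvalue and $|V(x)|\lesssim(1+|x|)^{-\beta}$. They need $\beta>13$, $17$ or $25$, according to the behaviour of $H$ at zero energy. We give a short, self-contained proof that neither classifies zero resonances nor expands the resolvent at zero energy. It needs only $\beta>4$ in every case.

## 1. Introduction

Let $H=\partial_x^4+V$, with domain $W^{4,2}(\mathbb R)$, and let $P_{ac}$ be the projection onto its absolutely continuous subspace.

**Theorem.** *Let $V\in L^\infty(\mathbb R)$ be real, with*
$$B:=\int_{\mathbb R}|x|^3|V(x)|\,dx<\infty ,$$
*and assume that $H$ has no positive eigenvalue. For $0\le\alpha\le1$ and $t\ne0$, the operator $H^{\alpha/4}e^{-itH}P_{ac}$, defined initially on $C_c^\infty$, has an integral kernel satisfying*
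$$|K_\alpha(t;x,y)|\le C\,|t|^{-\frac{1+\alpha}4}\big(1+|t|^{-1/4}|x-y|\big)^{-\frac{1-\alpha}3},$$
*where $C$ depends only on $V$. In particular,*
$$\|H^{\alpha/4}e^{-itH}P_{ac}\|_{L^1\to L^\infty}\le C|t|^{-\frac{1+\alpha}4}.\tag{1}$$

### Previous results

The case $V=0$ goes back at least to Ben-Artzi, Koch and Saut [2]. For $|V|\lesssim(1+|x|)^{-\beta}$, earlier results distinguish three cases: zero is a regular point, a resonance of the first kind, or a resonance of the second kind. We list the exponents in that order.

- Soffer, Wu and Yao [8, Theorem 1.3] proved (1) for $0\le\alpha<1$ and $\beta>13,17,25$. They remark, without carrying out the details, that $7,9,13$ would suffice, and they ask whether the resonant cases need any additional decay. Their proof expands the resolvent at zero in each case by iterating the Jensen–Nenciu inversion formula [6].
- Hill [5] treated the regular case with $V\in C_c^1$ by a different method, as reported in [8].
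- Cheng, Huang, Huang and Zheng [3] replaced the iteration by the inversion of one block operator matrix, built from projections that depend on the resonance type. They treat $(-\Delta)^m+V$ in odd dimensions $n<4m$. For our operator they obtain the pointwise bound with $\alpha=0$ for $\beta>11,15,19$, and the estimates with $0<\alpha\le1$ for $\beta>12,16,20$.
- Mizutani, Wan and Yao [7] used the expansions of [8] to bound the wave operators on $L^p$, $1<p<\infty$. These bounds fail in general for $p=1,\infty$, so they do not give (1).

### What is new

The Theorem contains [8, Theorem 1.3], since its decay hypothesis holds whenever $\beta>4$. This hypothesis is scale invariant and is the same for all resonance types, which answers the question in [8]. It is the fourth-order analogue of the condition $(1+|x|)V\in L^1$ of Egorova, Kopylova, Marchenko and Teschl [4].

The main contribution is the proof. Let $R(k)=(H-k^4-i0)^{-1}$. Two short arguments replace the threshold analysis of [8] and [3].

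1. The bound $\|R(k)\|_{L^1\to L^\infty}\le Ak^{-3}$ holds for all $k>0$. This follows from compactness and one integration by parts (Section 3).
2. That bound alone implies the required bound on the $k$-derivative, at all energies at once (Section 4).

Sections 2 and 5 are standard and follow the same outline as [8] and [3]. The argument with the imaginary part of the resolvent in Section 2 is classical; see Agmon [1]. The Gronwall step in Section 3 adapts Goldberg's argument excluding a zero eigenvalue, recorded in [8]. We use no result from these papers. The only outside tools are textbook ones, chiefly the Fredholm alternative, Weyl's theorem, Stone's formula, Gronwall's inequality and van der Corput's lemma.

**Notation.** The pairing $\langle f,g\rangle=\int fg$ is bilinear, and $\hat q(\xi)=\int e^{-i\xi y}q(y)\,dy$. A dot denotes $\partial_k$. We fix a real even $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,1]$. The hypotheses of the Theorem are assumed throughout. In particular, $(1+|x|)^3V\in L^1$.

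## 2. The resolvent at positive energies

For $k\ne0$ with $0\le\arg k<\pi/4$, put
$$G_k(x)=\frac{ie^{ik|x|}-e^{-k|x|}}{4k^3},\qquad R_0f=G_k*f .$$
Then $(\partial^4-k^4)G_k=\delta$ and $|G_k|\le\frac12|k|^{-3}$. For non-real $k$, $R_0$ is the resolvent of $\partial^4$ at $k^4$.

Let $k>0$ and $f\in L^1$, and suppose that a bounded function $u$ solves
$$u=R_0q,\qquad q=f-Vu. \tag{2}$$
Then $(H-k^4)u=f$ in distributions. Since $\operatorname{Im}G_k(x)=\cos(kx)/(4k^3)$ and $V$ is real,
$$|\hat q(k)|^2+|\hat q(-k)|^2=8k^3\operatorname{Im}\langle u,\bar q\rangle=8k^3\operatorname{Im}\langle u,\bar f\rangle. \tag{3}$$

Write $V=vw$, with $v=|V|^{1/2}$ and $w=v\operatorname{sgn}V$, and let $M=I+vR_0w$ on $L^2$. The operator $vR_0w$ is Hilbert–Schmidt. By dominated convergence it is continuous in $k$, and $C^1$ on $(0,\infty)$.

For $k>0$, $M$ is invertible. Indeed, suppose $M\zeta=0$. Then $u=R_0w\zeta$ is bounded, $\zeta=-vu$, and (2) holds with $f=0$. By (3), $\hat q(\pm k)=0$. For $\pm x>0$ we may therefore subtract $e^{\pm ik(x-y)}$ from $e^{ik|x-y|}$ under the integral, which gives
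$$\Big|\int e^{ik|x-y|}q(y)\,dy\Big|\le2\int_{|y|\ge|x|}|q|=O\big((1+|x|)^{-3}\big).$$
Also $e^{-k|\cdot|}*q\in L^2$. Thus $u\in L^2$ and $Hu=k^4u$, so $u=0$ and $\zeta=0$. The Fredholm alternative gives invertibility.

Define
$$T=wM^{-1}v,\qquad R=R_0-R_0TR_0 .\tag{4}$$
If $h=O(1+|x|)$, then $Th$ is defined and $(1+|x|)Th\in L^1$. Equation (2) implies $M(vu)=vR_0f$, and (4) implies $vR=M^{-1}vR_0$. Hence $u=Rf$ is the unique bounded solution of (2). For $\eta\in C_c^\infty$ and $f_1,f_2\in L^1$ we have
$$R(H-k^4)\eta=\eta,\qquad \langle Rf_1,f_2\rangle=\langle f_1,Rf_2\rangle,\qquad T=V-VRV,\qquad \dot T=-T\dot R_0T. \tag{5}$$
The first identity follows from uniqueness. For the second, put $u_j=Rf_j$; the symmetry of $R_0$ gives $\langle u_1,f_2-Vu_2\rangle=\langle f_1-Vu_1,u_2\rangle$. The third follows from $VRV=wM^{-1}(M-I)v$, and the fourth from differentiating $M^{-1}$.

For non-real $k$ near the positive axis, $M$ is still invertible, and (4) is the usual resolvent identity for $R=(H-k^4)^{-1}$. For $f,g\in C_c^\infty$, the function $\langle Rf,g\rangle$ is continuous up to that axis. So the spectrum of $H$ in $(0,\infty)$ is purely absolutely continuous. The spectrum in $(-\infty,0]$ is countable by Weyl's theorem, and hence $P_{ac}=\mathbf 1_{(0,\infty)}(H)$.

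Let $R(k;x,y)$ be the kernel of $R$. Since $H$ is real, Stone's formula says that for $0<k_1<k_2<\infty$, the operator $H^{\alpha/4}e^{-itH}\mathbf 1_{[k_1^4,k_2^4]}(H)$ has kernel
$$\frac4\pi\int_{k_1}^{k_2}e^{-itk^4}\,k^{3+\alpha}\operatorname{Im}R(k;x,y)\,dk. \tag{6}$$

## 3. A uniform resolvent bound

**Proposition 1.** $\displaystyle A:=\sup_{k>0}k^3\|R(k)\|_{L^1\to L^\infty}<\infty .$

The idea is that a sequence violating this bound looks like $\phi(x)e^{-k|x|}$, where $\phi$ is bounded and $H\phi=0$. It consists of approximate eigenfunctions with eigenvalue $k^4\neq0$, which must be almost orthogonal to $\phi$. This forces $\phi=0$.

*Proof.* If $k^3\ge\|V\|_1$, then (2) gives $\|u\|_\infty\le k^{-3}\|f\|_1$. On compact subsets of $(0,\infty)$, the bound follows from (4) and the continuity of $M^{-1}$. So if $A=\infty$, there are $k=k_n\to0$, $u=u_n$ and $f=f_n$ satisfying (2), with
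$$\|u\|_\infty=1,\qquad \|f\|_1=o(k^3).$$
We mostly suppress the index $n$, and we pass to subsequences freely.

*Step 1: the shape of $u$.* Let $q_0=-Vu\,\mathbf 1_{\{|x|\le1/k\}}$. Then
$$\|q-q_0\|_1\le\|f\|_1+k^3\int_{|x|>1/k}|x|^3|V|=o(k^3).$$
Hence $u=R_0q_0+o(1)$ uniformly. By (3), $\hat q(\pm k)=o(k^3)$, and so $\hat q_0(\pm k)=o(k^3)$. Now write
$$G_k(x-y)=\frac{ie^{ik(x-y)}-e^{-k(x-y)}}{4k^3}+\mathbf 1_{\{y>x\}}S_k(y-x),$$
where
$$S_k(s)=\frac{\sinh ks-\sin ks}{2k^3}=\frac{s^3}{3!}+\frac{k^4s^7}{7!}+\cdots .$$
The term containing $e^{ik(x-y)}$ contributes $o(1)$ to $R_0q_0$. So there are constants $c_n^+$ such that, uniformly for $x\ge0$,
$$u(x)=c_n^+e^{-kx}+\int_x^\infty S_k(y-x)q_0(y)\,dy+o(1). \tag{7}$$
Since $0\le S_k(y-x)\le y^3$ for $0\le x\le y\le1/k$, it follows that
$$|u(x)-c_n^+e^{-kx}|\le\int_x^\infty y^3|V(y)|\,|u(y)|\,dy+o(1),\qquad x\ge0. \tag{8}$$
Taking $x=0$ shows that $c_n^+$ is bounded, so we may assume $c_n^+\to c^+$. By reflection, the analogous statements hold on $x\le0$, with constants $c_n^-\to c^-$. In particular,
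$$u(s/k)\to c^\pm e^{-|s|}\qquad\text{for each fixed }s\text{ with }\pm s>0. \tag{9}$$

*Step 2: the limit of $u$.* We may assume that $u\to\phi$ weak-$*$ in $L^\infty$. Passing to the limit in $(H-k^4)u=f$ gives $\phi''''+V\phi=0$, so $\phi\in W^{4,\infty}_{\rm loc}$.

For fixed $x\ge0$, dominated convergence gives
$$\mathbf 1_{\{y\le1/k\}}S_k(y-x)V(y)\to\tfrac16(y-x)^3V(y)\qquad\text{in }L^1(x,\infty).$$
Thus (7) converges pointwise and boundedly, and
$$\phi(x)=c^+-\frac16\int_x^\infty(y-x)^3V(y)\phi(y)\,dy,\qquad x\ge0.$$
Differentiating gives $|x^j\phi^{(j)}(x)|\le\int_x^\infty y^3|V|$ for $j=1,2,3$. The same argument applies on $x\le0$. Hence, as $x\to\pm\infty$,
$$\phi(x)\to c^\pm,\qquad x^j\phi^{(j)}(x)\to0\quad(j=1,2,3). \tag{10}$$

*Step 3: orthogonality.* Let $\theta(x)=\chi(kx)\bar\phi(x)$. Since $H\bar\phi=0$,
$$(H-k^4)\theta=k^4(\chi''''-\chi)(kx)\,\bar\phi+\sum_{j=1}^3\binom4jk^{4-j}\chi^{(4-j)}(kx)\,\bar\phi^{(j)} .$$
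The sum is supported where $1\le k|x|\le C$. By (10) it is $o(k^4)$ there, so its $L^1$ norm is $o(k^3)$. Integration by parts gives $\langle u,(H-k^4)\theta\rangle=\langle f,\theta\rangle=o(k^3)$. Dividing by $k^3$ and putting $s=kx$, we get
$$\int(\chi''''-\chi)(s)\,u(s/k)\,\bar\phi(s/k)\,ds\to0 .$$
By (9), (10) and dominated convergence,
$$\big(|c^+|^2+|c^-|^2\big)\int_0^\infty e^{-s}(\chi''''-\chi)(s)\,ds=0 .$$
The integrand is the derivative of $e^{-s}(\chi+\chi'+\chi''+\chi''')$, so the integral equals $-1$. Therefore $c^+=c^-=0$.

Now (8) reads
$$|u(x)|\le o(1)+\int_x^\infty y^3|V|\,|u|\,dy,\qquad x\ge0 .$$
Gronwall's inequality gives $\sup_{x\ge0}|u|\le o(1)\,e^B$, and likewise on $x\le0$. This contradicts $\|u\|_\infty=1$. $\square$

## 4. The derivative of the resolvent

Put $g_x(z)=e^{-ik|x|}G_k(z-x)$. By (4),
$$k^3R(k;x,y)=k^3G_k(x-y)-e^{ik(|x|+|y|)}a(k;x,y),\qquad a:=k^3\langle g_x,Tg_y\rangle. \tag{11}$$
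The function $a$ is $C^1$ in $k>0$, because $M^{-1}$ and the $L^2$-valued functions $wg_x$ and $vg_y$ are.

**Proposition 2.** *For all $k>0$ and $x,y\in\mathbb R$, we have $|a|+k|\dot a|\le C$, where $C$ depends only on $A$ and $B$.*

*Proof.* For $\kappa>0$ let $V_\kappa(x)=\kappa^{-4}V(x/\kappa)$. This potential also satisfies the hypotheses of the Theorem. Since $G_{\kappa k}(x)=\kappa^{-3}G_k(\kappa x)$, equations (2) and (11) give
$$R_V(\kappa k;x,y)=\kappa^{-3}R_{V_\kappa}(k;\kappa x,\kappa y),\qquad a_V(\kappa k;x,y)=a_{V_\kappa}(k;\kappa x,\kappa y).$$
The numbers $A$ and $B$ are the same for $V_\kappa$ as for $V$. So it suffices to prove the estimate at $k=1$, with constants depending only on $A$ and $B$. From now on $k=1$ and $G=G_1$.

For $h\in W^{3,\infty}_{\rm loc}$, put
$$\|h\|_X=\max_{0\le j\le3}\big\|(1+|x|)^{-1}h^{(j)}\big\|_\infty .$$

*Step 1: a bound for $T$.* We claim that
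$$|\langle g,Th\rangle|\le C\|g\|_X\|h\|_X. \tag{12}$$
Let $\|g\|_X,\|h\|_X\le1$. Let $h_0$ be $\chi$ times the quadratic Taylor polynomial of $h$ at $0$. Using Taylor's theorem for $|x|\le1$, and $|h|+|h_0|\le C|x|$ for $|x|\ge1$, we obtain
$$(1+|x|)\,|h-h_0|\le C|x|^3. \tag{13}$$
Consequently
$$Vh=(H-1)h_0+r,\qquad r:=V(h-h_0)-(\partial^4-1)h_0,\qquad\|r\|_1\le C .$$
By (5), $RVh=h_0+Rr$. Proposition 1 then gives $\|RVh\|_\infty\le C$. In the same way, $\|RVg\|_\infty\le C$. Using (5) again,
$$\langle g,Th\rangle=\langle Vg,\,h-RVh\rangle=\langle Vg,\,h-h_0\rangle-\langle RVg,\,r\rangle .$$
The first term is bounded by $CB$, by (13). The second is bounded by $\|RVg\|_\infty\|r\|_1\le C$. This proves (12).

*Step 2: the free kernel.* We have
$$G_k(x)=\frac{i\cos kx-\cosh kx}{4k^3}+\frac12\Big(\frac{|x|^3}{3!}+\frac{k^4|x|^7}{7!}+\cdots\Big).$$
Hence $G\in W^{3,\infty}_{\rm loc}$. Since the $|x|^3$ term does not depend on $k$, we also have $\dot G\in C^6$.

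By scaling, $\dot G=xG'-3G$. For $x>0$ this gives $\dot G^{(j)}=xG^{(j+1)}+(j-3)G^{(j)}$, and the formula for $G$ gives $G^{(j+1)}=iG^{(j)}+O(e^{-x})$. Since $G$ and $\dot G$ are even,
$$|G^{(j)}(x)|+\big|\dot G^{(j)}(x)-i|x|G^{(j)}(x)\big|\le C\qquad(x\ne0,\ 0\le j\le6). \tag{14}$$
Now $\dot g_x(z)=e^{-i|x|}\big(\dot G(z-x)-i|x|G(z-x)\big)$, and $\big||z-x|-|x|\big|\le|z|$. So (14) yields
$$\|g_x\|_X+\|\dot g_x\|_X\le C,\qquad \|\dot G^{(j)}(x-\cdot)\|_X\le C(1+|x|)\quad(0\le j\le3). \tag{15}$$

*Step 3: conclusion.* Since $(1+|z|)Tg_y\in L^1$, we may differentiate under the integral:
$$(\dot R_0Tg_y)^{(j)}(x)=\langle\dot G^{(j)}(x-\cdot),Tg_y\rangle,\qquad0\le j\le3.$$
By (12) and (15), it follows that $\|\dot R_0Tg_y\|_X\le C$. At $k=1$ we have $a=\langle g_x,Tg_y\rangle$, and by (5),
$$\dot a=3a+\langle\dot g_x,Tg_y\rangle+\langle g_x,T\dot g_y\rangle-\langle g_x,T(\dot R_0Tg_y)\rangle .$$
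Every term is bounded, by (12). $\square$

## 5. Proof of the Theorem

We use van der Corput's lemma in the following form [9, Ch. VIII, §1.2]. Let $\Phi$ be real and smooth on a compact interval $I$, with $\Phi'$ monotone. If $|\Phi^{(j)}|\ge\mu>0$ on $I$, where $j=1$ or $2$, then for $\psi\in C^1(I)$,
$$\Big|\int_Ie^{i\Phi}\psi\Big|\le C\mu^{-1/j}\Big(\sup_I|\psi|+\int_I|\psi'|\Big),$$
with an absolute constant $C$.

**Lemma 3.** *Let $b\in C^1(0,\infty)$ satisfy $|b|+k|\dot b|\le1$. Let $0\le\alpha\le1$, $r\in\mathbb R$ and $t\ne0$. For every compact interval $J\subset(0,\infty)$,*
$$\Big|\int_Je^{i(rk-tk^4)}k^\alpha b(k)\,dk\Big|\le C|t|^{-\frac{1+\alpha}4}\big(1+|t|^{-1/4}|r|\big)^{-\frac{1-\alpha}3},$$
*with an absolute constant $C$. The integral converges as $J$ increases to $(0,\infty)$.*

*Proof.* By scaling and complex conjugation we may take $t=1$. Let $\Phi=rk-k^4$ and $\rho=\max(1,|r|^{1/3})$. We must prove the bound $C\rho^{\alpha-1}$.

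For $\lambda\in2^{\mathbb Z}\rho$, let $I_\lambda$ be the integral over $J\cap[\lambda,2\lambda]$. On this interval, the supremum and the variation of $k^\alpha b$ are $O(\lambda^\alpha)$.

If $\lambda\ge\rho$, then $|\Phi'|\ge3\lambda^3$, so $|I_\lambda|\le C\lambda^{\alpha-3}$. These terms sum to $O(\rho^{\alpha-3})$, and the same bound proves convergence at infinity. If $\rho=1$, the remaining integral has modulus at most $1$, and we are done.

Otherwise $|r|=\rho^3$. For $\lambda=\rho/2$ we have $|\Phi''|\ge3\rho^2$, so $|I_\lambda|\le C\rho^{\alpha-1}$. For $\lambda\le\rho/4$ we have $|\Phi'|\ge\rho^3/2$. Together with the trivial bound, this gives
$$|I_\lambda|\le C\lambda^\alpha\min(\lambda,\rho^{-3})\le C\lambda^{\alpha+1/2}\rho^{-3/2}.$$
These terms sum to $O(\rho^{\alpha-1})$. $\square$

The free term in (11) is
$$k^3G_k(x-y)=e^{ik|x-y|}b_0(k),\qquad b_0(k)=\tfrac14\big(i-e^{-(1+i)k|x-y|}\big),$$
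and $|b_0|+k|\dot b_0|\le C$. By (11) and Proposition 2, $k^3\operatorname{Im}R(k;x,y)$ is therefore a sum of four terms $e^{irk}b(k)$, with
$$|b|+k|\dot b|\le C,\qquad r\in\{\pm|x-y|,\ \pm(|x|+|y|)\}.$$
In each term $|r|\ge|x-y|$. By Lemma 3, the kernels (6) satisfy the pointwise bound of the Theorem uniformly in $k_1$ and $k_2$. They converge pointwise, as $k_1\to0$ and $k_2\to\infty$, to a function $K_\alpha(t;x,y)$ with the same bound.

For $f\in C_c^\infty\subset D(H)$, the spectral theorem gives
$$H^{\alpha/4}e^{-itH}\mathbf 1_{[k_1^4,k_2^4]}(H)f\to H^{\alpha/4}e^{-itH}P_{ac}f\qquad\text{in }L^2 .$$
By dominated convergence, the limit equals $\int K_\alpha(t;x,y)f(y)\,dy$. This proves the kernel estimate, and (1) follows because $C_c^\infty$ is dense in $L^1$. $\blacksquare$
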